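# Efficiency bounds for the sup-norm of high-dimensional U-statistics and their applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian and bootstrap approximations for U-statistics hold when the dimension $p$ far exceeds the sample size $n$. We ask whether the resulting procedures are optimal, and develop a Hájek–Le Cam theory for this regime with no restriction on the correlations. Over the classical likelihood neighborhoods, both of its main theorems fail: a regular estimator can beat the U-statistic by a constant factor in sup-norm, and an irregular one can beat it uniformly by an unbounded factor. The convolution bound nevertheless survives up to an absolute constant, for general semiparametric models. Over neighborhoods defined by moments, we prove that both theorems hold exactly, uniformly over rectangles, when $\log^7(np)=o(n)$. It follows that multiplier bootstrap confidence intervals for large covariance and rank correlation matrices cannot be uniformly shortened.

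## 1. Introduction

Let $X_1,\dots,X_n$ be iid with distribution $P$ on a space $\mathcal X$, and let $h:\mathcal X^2\to\mathbb R^p$ be a symmetric kernel. A matrix-valued kernel is identified with the list of its entries. The parameter $\theta(P)=\iint h\,dP\,dP$ is estimated by
$$U=\binom n2^{-1}\sum_{i<l}h(X_i,X_l).$$
Its influence function is $\psi_P(x)=2\{\int h(x,y)\,dP(y)-\theta(P)\}$, with covariance matrix $\Gamma(P)$.

**Example 1.1.** The kernel $(x-y)(x-y)^\top/2$ gives the sample covariance matrix.

**Example 1.2.** The kernel with entries $\operatorname{sign}\{(x_a-y_a)(x_b-y_b)\}$, $a<b$, gives Kendall's tau matrix.

Building on [8], Chen [6, 7] showed that the maximum of $\sqrt n(U-\theta(P))$ is approximated by that of $N(0,\Gamma(P))$, and can be bootstrapped, even when $\log p$ is a power of $n$. For sums, the sharp rate of Gaussian approximation is now known [11]. These results calibrate $U$, but they do not compare it with other estimators.

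For fixed $p$, two theorems make that comparison [14, 15, 17, 19]. The convolution theorem says that the limit law of a regular estimator is the Gaussian limit plus independent noise. The local asymptotic minimax theorem says that no estimator, regular or not, improves on the Gaussian limit uniformly over a neighborhood. Our question is: *does the Gaussian limit remain a lower bound when $p\gg n$, and can the bootstrap confidence intervals be shortened?*

Our first contribution, in Section 2, concerns the classical neighborhoods, defined by small changes of the likelihood. There the two theorems behave differently. The minimax bound can fail by an unbounded factor. The convolution theorem also fails, but the gain of a regular estimator is at most an absolute constant, for every covariance structure. This last result is not specific to U-statistics.

Our second contribution, in Section 3, is to identify neighborhoods over which both theorems hold exactly. They constrain polynomially many moments instead of the likelihood. Applications are given in Section 4 and proofs in Section 5.

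**Notations and definitions.** Assume $n\ge4$ and $p\ge3$, and put $L=\log(ep)$ and $\ell=\log(np)$. For vectors, $\|\cdot\|$, $|\cdot|$ and $|\cdot|_1$ are the sup, Euclidean and $\ell^1$ norms. We fix a reference distribution $F$ and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(F)$. A rectangle is a product of intervals, and
$$\rho(V,V')=\sup_{A\text{ rectangle}}|\Pr(V\in A)-\Pr(V'\in A)|.$$
An estimator $\hat\theta$ may be randomized and may depend on $F$. Its error is $V_P=\sqrt n(\hat\theta-\theta(P))$, whose law is taken under $P^n$. The letters $c,C$ denote positive absolute constants.

## 2. Efficiency bound for regular estimators

Let $\mathcal P$ be any model containing $F$, and let $\theta:\mathcal P\to\mathbb R^p$ be any parameter. Put
$$\mathcal H_r=\{P\in\mathcal P:\chi^2(P\|F)\le r^2\}.$$

**Definition 2.1.** An estimator is *$\varepsilon$-regular over* $\mathcal N\subset\mathcal P$ if $\rho(V_P,V_F)\le\varepsilon$ for all $P\in\mathcal N$.

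We use the radius $r=\sqrt{L/n}$, which is the classical radius of order $n^{-1/2}$ when $p$ is fixed. Let $\psi_1,\dots,\psi_p\in L^2(F)$ be centered, and set $\psi_{-j}=-\psi_j$. Let $Z$ be centered Gaussian with covariances $\langle\psi_j,\psi_k\rangle$, and define
$$w=\mathbb E\|Z\|,\qquad \sigma=\max_j\|\psi_j\|_2>0 .$$

**Theorem 2.1 (Convolution bound up to an absolute constant).** There is an absolute constant $c_0>0$ with the following property. Suppose that, for some $B_0\ge\sigma$:

- (EB.1) **Least favorable paths:** for every $u=s(\psi_j-\psi_k)$ with $j,k\in\{\pm1,\dots,\pm p\}$, $0\le s\le1/B_0$ and $\|u\|_2\le1$, there is $P_u\in\mathcal P$ with
$$\chi^2(P_u\|F)\le2\|u\|_2^2,\qquad \max_l|\theta_l(P_u)-\theta_l(F)-\langle\psi_l,u\rangle|\le B_0\|u\|_2^2;$$
- (EB.2) **Scaling limit:** $B_0L\le c_0\sqrt n\,w$.

Then every estimator that is $\varepsilon$-regular over $\mathcal H_{\sqrt{L/n}}$ satisfies
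$$F^n\big(\|V_F\|\le c_0w\big)\le4\varepsilon\log(eL)+6\exp(-c_0^2w^2/\sigma^2).\tag{1}$$

Condition (EB.1) is a quantitative way of saying that the $\psi_j$ are the efficient influence functions. When $w\asymp\sigma\sqrt L$ and $B_0\asymp\sigma$, (EB.2) allows $\log p$ to be a small multiple of $n$. The bound is useful when $\varepsilon=o(1/\log\log p)$ and $w/\sigma\to\infty$. It then says that every regular estimator has error at least $c_0w$ with probability tending to one.

For a U-statistic, let $\mathcal P$ contain all distributions and take $\psi=\psi_F$. If $|h_j|\le b$, then (EB.1) holds with $B_0=8b$ and $dP_u=(1+u)\,dF$, since the remainder is $\iint h_l(x,y)u(x)u(y)\,dF\,dF$. Theorem 3.1(i) below shows that $U$ is regular and has the error law of $Z$, so the order $w$ in (1) is attained.

**Remark 1.** Existing convolution theorems in infinite dimensions require a fixed tight Gaussian limit [27, Section 3.11], while the efficiency bounds of [16, 18] concern scalar functionals of a high-dimensional parameter. For a Gaussian mean ranging over the whole space, Anderson's lemma gives a minimax bound of order $w$ in any norm; see [12]. That argument uses arbitrarily large shifts.

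Our proof uses the partitioning scheme of Talagrand's majorizing measure theorem [26]. Sudakov minoration and Gaussian concentration are unavailable for the error of an arbitrary estimator, and we replace them by a testing argument (Lemma 5.1). Estimation in shift models is also used in [23, 28], where the aim is to bound the supremum of the noise process itself.

The next result shows that the constant in Theorem 2.1 cannot be taken close to one, and that regularity cannot be dropped.

**Theorem 2.2 (Failure of the convolution and local minimax theorems).** There are two sequences of kernels and distributions $F$, with
$$\Gamma_{jj}(F)=1,\qquad |h_j|\le C\log n,\qquad c\log n\le L\le C\log^2n,$$
for which the following holds as $n\to\infty$. Let $\mathcal P$ contain all distributions and put $\mathcal H=\mathcal H_{L^{-4}}$. In both sequences $w\to\infty$, and $\sqrt n\|U-\theta(P)\|/w\to1$ in probability, uniformly over $\mathcal H$. However:

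(i) In the first sequence, some estimator is $O(L^{-2})$-regular over $\mathcal H$ and satisfies
$$\sup_{P\in\mathcal H}P^n\big(\|V_P\|>(1-c)w\big)\to0 .$$

(ii) In the second sequence, some estimator satisfies
$$\sup_{P\in\mathcal H}P^n\Big(\|V_P\|>C\,\frac{\log\log L}{\log L}\,w\Big)\to0 .$$

By Anderson's lemma, $\Pr(\|Z+M\|\le(1-c)w)\to0$ for every $M$ independent of $Z$. Hence the error in (i) has no convolution representation. The neighborhood $\mathcal H$ is far larger than the one in Theorem 2.1, and the dimension is well within the range of Gaussian approximation.

**Remark 2.** In (i) the coordinates form many blocks, and the maximum is attained in a block whose noise has a histogram with a cusp at zero. No signal added to Gaussian noise produces a cusp. Such blocks can therefore be discarded without changing the way the estimator responds to signals. This differs from the superefficiency of Hodges and Stein, which comes with a loss of regularity [1]. The estimator in (ii) applies block thresholding along a tree.

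Both kernels are linear, so the failures already occur for sample means. Both estimators are tailored to $F$ and are not proposed for practical use. We do not know the best constant $c_0$.

## 3. Exact efficiency over weak neighborhoods

We return to U-statistics in the nonparametric model. Write $\Gamma=\Gamma(F)$ and $Z\sim N(0,\Gamma)$. We assume:

- (WE) **Kernel bound:** $\Gamma_{jj}>0$ and $|h_j|\le B\,\Gamma_{jj}^{1/2}$ for all $j$, where $B\ge1$.

Put $\tilde h_j=h_j/(B\Gamma_{jj}^{1/2})$. Let $\Phi$ be any family of at most $(np)^{10}$ functions $\mathcal X^3\to[-1,1]$ that contains all $\tilde h_j(x,y)$ and all $\tilde h_j(x,y)\tilde h_k(x,z)$. Define
$$\mathcal W_r=\Big\{P:\Big|\int\phi\,dP^3-\int\phi\,dF^3\Big|\le r\text{ for all }\phi\in\Phi\Big\}.$$
Members of $\mathcal W_r$ nearly agree with $F$ on $\theta$, on $\Gamma$, and on any other moments placed in $\Phi$. Note that $\mathcal H_r\subset\mathcal W_{3r}$. Set
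$$\gamma(t)=\Pr(|Z_j|\le t_j\text{ for all }j),\qquad \delta_0=\Big(\frac{B^2\ell^7}n\Big)^{1/6}+B\ell\sqrt r,\qquad\delta=\delta_0+\frac{\ell^{3/2}}{r\sqrt n}.$$

**Theorem 3.1 (Exact convolution theorem on rectangles).** Assume (WE).

(i) **(Attainment)** For every $P\in\mathcal W_r$, we have $\rho(\sqrt n(U-\theta(P)),Z)\le C\delta_0$.

(ii) **(Lower bound)** There is a prior $\Pi$ on $\mathcal W_r$ with the following properties. For every estimator there is a random vector $M$, independent of $Z$, such that
$$\sup_{A\text{ rectangle}}\Big|\int P^n(V_P\in A)\,d\Pi(P)-\Pr(Z+M\in A)\Big|\le C\delta.\tag{2}$$
Moreover, for every data-dependent $\hat t\in[0,\infty]^p$,
$$\int P^n\big(|V_{P,j}|\le\hat t_j\text{ for all }j\big)\,d\Pi(P)\le\int\mathbb E_P\,\gamma(\hat t)\,d\Pi(P)+C\delta.\tag{3}$$

Both classical conclusions follow at once.

**Corollary 3.2.** Assume (WE). If an estimator is $\varepsilon$-regular over $\mathcal W_r$, then $\rho(V_F,Z+M)\le\varepsilon+C\delta$ for some $M$ independent of $Z$. Also, for every $t\in[0,\infty]^p$,
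$$\Big|\sup_{\hat\theta}\inf_{P\in\mathcal W_r}P^n\big(|V_{P,j}|\le t_j\text{ for all }j\big)-\gamma(t)\Big|\le C\delta,$$
and $U$ attains the supremum up to $C\delta$.

**Remark 3.** The choice $r=(\ell/(B^2n))^{1/3}$ gives $\delta\le3(B^4\ell^7/n)^{1/6}$. For bounded $B$, the U-statistic is thus exactly efficient when $\log^7(np)=o(n)$, the scaling limit in [7]. We have not optimized the exponent 7, and we do not treat unbounded kernels.

The prior is a mixture of Dirichlet processes [13], and its posterior is a Bayesian bootstrap [25]. Bernstein–von Mises theorems for such posteriors go back to [21]. The prior charges discrete distributions, which may be singular with respect to $F$. Theorem 2.2 shows that $\chi^2$-small perturbations would not suffice.

## 4. Statistical applications

### 4.1. Simultaneous inference for covariance and rank correlation matrices

Let $\mathbb P_n$ be the empirical distribution and let $g_1,\dots,g_n$ be iid $N(0,1)$. Let $\hat q_\alpha$ be the conditional $(1-\alpha)$-quantile of $\|n^{-1/2}\sum_ig_i\psi_{\mathbb P_n}(X_i)\|$. The multiplier bootstrap intervals are $U_j\pm\hat q_\alpha/\sqrt n$.

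**Corollary 4.1 (Optimality of the bootstrap intervals).** Assume (WE). The bootstrap intervals have simultaneous coverage $1-\alpha+O(\delta)$, uniformly over $\mathcal W_r$. Let $\hat\theta_j\pm\hat t_j/\sqrt n$ be any intervals with simultaneous coverage at least $1-\alpha$ throughout $\mathcal W_r$. Then, for all $\alpha'\in(\alpha,1)$,
$$\inf_{P\in\mathcal W_r}P^n\Big(\max_j\hat t_j\le\hat q_{\alpha'}\Big)\le\frac{\alpha+C\delta}{\alpha'}.$$

Thus no valid procedure is reliably as narrow as the bootstrap intervals of any lower confidence level. The ratio $\alpha/\alpha'$ is sharp. It is attained asymptotically by reporting the bootstrap intervals of level $1-\alpha'$ with that probability, and $\mathbb R^p$ otherwise.

If $\min_j\Gamma_{jj}$ is bounded away from zero and $\log^7(np)=o(n)$, then $\delta\to0$ for the radius in Remark 3. This covers Example 1.2 with no moment assumption, and Example 1.1 for bounded observations. For fixed $p$, optimality properties of these intervals are studied in [22].

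### 4.2. Many means with missing responses

Suppose we observe covariates $S$, an indicator $R$, and $RY$, where $Y\in[-1,1]^p$. Put $\pi_P(S)=P(R=1\mid S)$, $\mu_P(S)=\mathbb E_P(Y\mid S,R=1)$ and $\theta(P)=\mathbb E_P\,\mu_P(S)$. Assume $\pi_F\ge\pi_0>0$. The efficient influence function is $\psi=R(Y-\mu_F)/\pi_F+\mu_F-\theta(F)$.

For $dP=(1+u)\,dF$ with $|u|\le1/2$, we have
$$\theta(P)-\theta(F)-\langle\psi,u\rangle=-\mathbb E_P\big[(\pi_P/\pi_F-1)(\mu_P-\mu_F)\big].$$
With $\bar u=\mathbb E_F(|u|\mid S)$, the two factors are bounded by $2\bar u/\pi_0$ and $4\bar u/\pi_0$. Since $|\psi_j|\le4/\pi_0$, (EB.1) holds with $B_0=16/\pi_0^2$ in the nonparametric model. Under (EB.2), Theorem 2.1 therefore bounds the error of every regular estimator, whatever the dependence among the $p$ responses.

## 5. Proofs of the main results

### 5.1. Proof of Theorem 2.1

Rescale so that $\sigma=1$. Let $J=\{\pm1,\dots,\pm p\}$, and extend $\theta$, $\hat\theta$ and $Z$ to $J$ by changing signs. Put $d(j,k)=\|\psi_j-\psi_k\|_2\le2$. Since $w\le\sqrt{2L}$, (EB.2) with $c_0$ small gives
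$$a_*:=\max\{100B_0\sqrt{L/n},\,L^{-1/2}\}\le1 .$$
In particular $L\le n$. Fix $t>0$. For nonempty $H\subset J$, define
$$Q(H,x)=F^n\Big(\|V_F\|\le t,\ \max_{j\in H}V_{F,j}\ge x\Big).$$
The event is a difference of two nested rectangles. Hence replacing $F$ by any $P\in\mathcal H_{\sqrt{L/n}}$ changes its probability by at most $2\varepsilon$.

**Lemma 5.1 (Growth inequality).** Let $a_*\le a\le1$, and let $H\subset J$ have diameter at most $8a$. Let $j_1,\dots,j_m\in H$ have mutual distances at least $a$, where $m\ge81a^{-4}$. Let $H_i\subset H$ be nonempty and within distance $a/4$ of $j_i$. With $\Delta=a\sqrt{\log m}/200$, we have for every $x$
$$Q(H,x+\Delta)\ge\min_iQ(H_i,x)-4\varepsilon-m^{-1/8}.$$

*Proof.* Cover $[0,1]$ by at most $9/a^2$ intervals of length $a^2/8$. One of them contains $\|\psi_{j_i}\|_2^2$ for at least $ma^2/9\ge\sqrt m$ indices $i$. We keep only these indices.

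Fix $j_0\in H$ and set
$$s=\frac{\sqrt{\log m}}{24a\sqrt n},\qquad u_i=s(\psi_{j_i}-\psi_{j_0}),\qquad P_i=P_{u_i}.$$
Since $\log m\le L$, we have $s\le1/B_0$ and $n\|u_i\|_2^2\le(\log m)/9$. Thus $P_i$ exists, lies in $\mathcal H_{\sqrt{L/n}}$, and satisfies $1+\chi^2(P_i^n\|F^n)\le m^{1/4}$.

Let $j\in H_i$ and $i'\ne i$, and put $b=d(j_i,j_{i'})\ge a$. Then
$$\langle\psi_j,\psi_{j_i}-\psi_{j_{i'}}\rangle\ge\frac{b^2}2-\frac{a^2}{16}-\frac{ab}4\ge\frac{3a^2}{16}.$$
By (EB.1) and $a\ge100B_0\sqrt{L/n}$,
$$\sqrt n\{\theta_j(P_i)-\theta_j(P_{i'})\}\ge\frac{a\sqrt{\log m}}{128}-\frac{2B_0\log m}{9\sqrt n}\ge\Delta.\tag{4}$$

Consider the events
$$A_i=\Big\{\|V_{P_i}\|\le t,\quad\max_{j\in H_i}V_{P_i,j}\ge x,\quad\max_{j\in H}V_{P_i,j}<x+\Delta\Big\}.$$
On $A_i$, (4) gives some $j\in H$ with $V_{P_{i'},j}\ge x+\Delta$, so $A_{i'}$ fails. The events are therefore disjoint, and $F^n(A_i)\le m^{-1/2}$ for some $i$. By Cauchy–Schwarz, $P_i^n(A_i)\le m^{-1/8}$ for this $i$. On the other hand, regularity gives
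$$P_i^n(A_i)\ge Q(H_i,x)-Q(H,x+\Delta)-4\varepsilon.\qquad\square$$

Put $r_k=2\cdot4^{-k}$, and let $K$ be the largest integer with $r_K\ge a_*$. Then $0\le K\le\log(eL)$ and $r_K<4a_*$. Let $\beta=F^n(\|V_F\|\le t)$. We show that if $\xi\in(0,1]$ and $\beta>4K\varepsilon+2\xi$, then
$$w\le C_0\big\{t+\sqrt{\log(e/\xi)}+B_0L/\sqrt n\big\}\tag{5}$$
for an absolute constant $C_0$.

*Step 1. Construct the partitions.* For $0\le k\le K+1$, define
$$\beta_k=\beta-\sum_{k\le l<K}(4\varepsilon+2^{-l}\xi)>0,\qquad\Psi_k(H)=\max\{x:Q(H,x)\ge\beta_k\}.$$
The maximum exists by left continuity, and it lies in $[-t,t]$. The functional $\Psi_k(H)$ is nondecreasing in $H$ and nonincreasing in $k$.

Each cell of level $k$ will contain a center within distance $r_k$ of all its points. The only cell of level zero is $J$. Given a cell $H$ of level $k<K$, put $D_1=H$. While $D_i$ is nonempty, choose $j_i\in D_i$ to maximize $\Psi_{k+2}(D_i\cap\mathsf B(j,r_{k+2}))$ over $j\in D_i$, where $\mathsf B$ denotes a closed ball. Then set
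$$H_i=D_i\cap\mathsf B(j_i,r_{k+2}),\qquad E_i=D_i\cap\mathsf B(j_i,r_{k+1}),\qquad D_{i+1}=D_i\setminus E_i .$$
The sets $E_i$, with centers $j_i$, are the children of $H$. The greedy choice has two consequences:

- $\Psi_{k+2}(H_i)$ is nonincreasing in $i$;
- every cell $E\subset E_i$ of level $k+2$ satisfies $\Psi_{k+2}(E)\le\Psi_{k+2}(H_i)$.

*Step 2. Sum the gains along a branch.* Put $m_k=\max\{81r_{k+1}^{-4},(2^k/\xi)^8\}$. If $i\ge m_k$, apply Lemma 5.1 to $j_1,\dots,j_i$ with $a=r_{k+1}$ and $x=\Psi_{k+2}(H_i)$. Since $\beta_{k+2}-4\varepsilon-i^{-1/8}\ge\beta_k$, we get
$$\Psi_k(H)\ge\Psi_{k+2}(H_i)+r_{k+1}\sqrt{\log i}/200.$$
If $i<m_k$, we still have $\Psi_k(H)\ge\Psi_{k+2}(H_i)$.

Fix $j\in J$. Let $\varphi_k$ be the value of $\Psi_k$ on the cell of level $k$ containing $j$, and put $\varphi_{K+1}=-t$. Let $i_k(j)$ be the index of the child of that cell which contains $j$. In both cases above,
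$$r_{k+1}\sqrt{\log i_k(j)}\le200(\varphi_k-\varphi_{k+2})+r_{k+1}\sqrt{\log m_k}.$$
The differences telescope to at most $4t$. Hence
$$\sum_{k<K}r_k\sqrt{\log i_k(j)}\le C\big\{t+\sqrt{\log(e/\xi)}\big\}.\tag{6}$$

*Step 3. Bound the Gaussian maximum.* Let $g(H)=\mathbb E\max_{j\in H}Z_j$, so that $g(J)=w$. Let $H$ be a cell of level $k<K$ with center $j_H$. By Gaussian concentration, for $y\ge0$,
$$\Pr\Big(\max_{j\in E_i}(Z_j-Z_{j_H})>g(E_i)+r_k(2\sqrt{\log i}+y)\Big)\le i^{-2}e^{-y^2/2}.$$
Summing over $i$ and integrating over $y$ gives
$$g(H)\le\max_i\{g(E_i)+2r_k\sqrt{\log i}\}+3r_k.$$
A cell $H$ of level $K$ has $g(H)\le r_K\sqrt{2L}\le C(1+B_0L/\sqrt n)$. Iterating and using (6) proves (5).

Finally, take $t=c_0w$ and $\xi=\exp(1-c_0^2w^2)$. If $\xi>1$, then (1) is trivial. Otherwise, (5) and (EB.2) would give $w\le3c_0C_0w$, which is false when $c_0<1/(3C_0)$. Therefore $\beta\le4K\varepsilon+2\xi$, which implies (1). $\square$

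### 5.2. Proof of Theorem 2.2

In both constructions the observations are sign vectors divided into blocks, and $F$ is uniform. A subscript $b$ or $\nu$ selects a block. Let $G$ be a standard Gaussian vector independent of the data. For $s\in(0,1]$, put $\bar s=\sqrt{1+s^2}$ and
$$Y=(\sqrt n\bar X+sG)/\bar s,\qquad\eta=\sqrt n\,\mathbb E_PX_1/\bar s,\qquad W=Y-\eta .$$
The following lemma lets us treat $W$ as standard Gaussian. Its smoothing argument is in the spirit of [2].

**Lemma 5.2.** Let $K\ge1$. Suppose there are at most $e^K$ blocks, each of size at most $K$, and let $P\in\mathcal H_r$ with $r\le1$. Then $|\eta|^2\le n$. For all measurable $[0,1]$-valued functions $k_b$,
$$\Big|\mathbb E\prod_bk_b(W_b)-\mathbb E\prod_bk_b(G_b)\Big|\le C_s(K^2r+K^5/\sqrt n),$$
where $C_s$ depends only on $s$.

*Proof.* The coordinates are orthonormal in $L^2(F)$, so Bessel's inequality gives $|\mathbb E_PX_1|\le r$. By Cauchy–Schwarz, the entries of $\operatorname{Cov}_P(X_1)-I$ are at most $2r$ in absolute value.

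Put $f_b(x)=\mathbb E\,k_b((x+sG_b)/\bar s)$ and $f=\prod_bf_b$. Write $|\nabla^mf|_1$ for the sum of the absolute values of the partial derivatives of order $m$. For $1\le m\le3$, differentiating the Gaussian density gives
$$|\nabla^mf_b(x)|_1\le C_s\,\mathbb E\big[\{1-k_b((x+sG_b)/\bar s)\}(K+|G_b|_1)^m\big]\le C_sK^m\{1-f_b(x)+e^{-K}\}.$$
For the last step, split at $|G_b|_1=4K$ and use $\Pr(|G_b|_1>y)\le\exp(K-y^2/(2K))$. By the product rule,
$$|\nabla^mf|_1\le C_sK^m\sum_I\prod_{b\in I}(1-f_b+e^{-K})\prod_{b\notin I}f_b=C_sK^m\prod_b(1+e^{-K})\le eC_sK^m,$$
where $I$ ranges over all sets of blocks.

Now replace the centered observations one at a time by standard Gaussian vectors, and expand $f$ to third order. The first-order terms vanish. The second-order terms contribute at most $C_sK^2r$. Since $\mathbb E\|G\|^3\le CK^{3/2}$, the remainders contribute at most $C_sK^5/\sqrt n$. $\square$

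**Proof of (i).**

*Step 1. Fix the constants.* Let $\phi$ be the standard normal density and $g\sim N(0,1)$. Consider the density $q(y)\propto e^{|y|}\phi(y)$. Its distributional second derivative is $2q(0)$ times a point mass at zero, plus an integrable function. Hence
$$\int\cos(\omega y)q(y)\,dy\sim-2q(0)/\omega^2\quad\text{as }\omega\to\infty.$$
Fix $\omega$ so large that this integral is less than $-3\tau$, where $\tau=e^{-\omega^2/2}$. Define
$$\Lambda(\lambda)=\log\mathbb E\,e^{|g|+\lambda\cos(\omega g)},\qquad\mu=\int|y|\,q(y)\,dy,\qquad\kappa=\mu-\Lambda(0)>0 .$$
Here $\kappa$ is the Cramér rate of $|g|$ at $\mu$. Since $\Lambda'(0)<-3\tau$, we can fix $\lambda>0$ and $0<\epsilon<\min(\mu,\tau^2/4)$ such that
$$\Lambda(\lambda)+3\tau\lambda\le\Lambda(0)-2\epsilon.\tag{7}$$
Fix $s>0$ so small that $\bar s(\mu-\epsilon)\le\mu-2\epsilon/3$.

*Step 2. Define the kernel and the estimator.* Take $\lceil e^{\kappa d}\rceil$ blocks of size $d=\lceil\log^2n\rceil$. For each block $b$ and each $v\in\{\pm1\}^d$, let
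$$h_{(b,v)}(x,x')=v\cdot(x_b+x'_b)/(2\sqrt d).$$
Then $L\asymp d$, the variances equal one, and $\|Z\|$ has the law of $\max_b|G_b|_1/\sqrt d$. The Cramér rate at $\mu-\epsilon/3$ is less than $\kappa$. By Cramér's theorem and independence of the blocks,
$$w\ge(1-o(1))\sqrt d\,(\mu-\epsilon/3).\tag{8}$$

For $y\in\mathbb R^d$, define
$$T(y)=\frac1d\sum_i\cos(\omega y_i),\qquad\varphi(y)=\frac\pi2\min\Big\{1,\frac{(-T(y)-2\tau)_+}\tau\Big\}.$$
Independently for each block, set $\hat\eta_b=Y_b$ with probability $\cos^2\varphi(Y_b)$. Otherwise let $\hat\eta_b$ be a fresh standard Gaussian vector. The estimator is
$$\hat\theta_{(b,v)}=\bar s\,v\cdot\hat\eta_b/\sqrt{dn}.$$
Its error has coordinates $\bar s\,v\cdot(\hat\eta_b-\eta_b)/\sqrt d$.

The probability that the error lies in a given rectangle has the form $\mathbb E\prod_bk_b(W_b)$. By Lemma 5.2, we may therefore replace $W$ by $G$ at a cost $O(L^{-2})$, uniformly over $\mathcal H$. We do so in the next two steps.

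*Step 3. Verify regularity.* For every $z\in\mathbb R^d$ we have $\mathbb E\,T(z+G_b)\ge-\tau$. Hoeffding's inequality gives
$$\Pr\{\varphi(z+G_b)\ne0\}\le\pi_d:=e^{-d\tau^2/2}.$$
Since $\varphi$ is $C$-Lipschitz,
$$\Delta_z^2:=\mathbb E\{\varphi(z+G_b)-\varphi(G_b)\}^2\le C\pi_d|z|^2 .$$

Put $\bar\pi(z)=\mathbb E\sin^2\varphi(z+G_b)\le\pi_d$, and let $\phi_d$ be the standard normal density on $\mathbb R^d$. When $\eta_b=z$, consider the pair formed by the decision to keep $Y_b$ and the error $\hat\eta_b-z$. The square root of its density is
$$\sqrt{\phi_d(y)}\,\cos\varphi(z+y)\quad\text{(kept)},\qquad\sqrt{\bar\pi(z)\,\phi_d(y+z)}\quad\text{(replaced)}.$$
In $L^2$, the first function differs from its version at $z=0$ by at most $\Delta_z$. The second differs by at most $\Delta_z+\sqrt{\pi_d}\,|z|/2$, because $|\sqrt{\bar\pi(z)}-\sqrt{\bar\pi(0)}|\le\Delta_z$.

Squared Hellinger distance is subadditive over independent blocks. The laws of $\hat\eta-\eta$ at $\eta$ and at $0$ are thus within $C\sqrt{\pi_d}\,|\eta|\le C\sqrt{n\pi_d}=o(L^{-2})$ in total variation. This proves $O(L^{-2})$-regularity.

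*Step 4. Bound the error.* By regularity it suffices to take $\eta=0$. Put $x=d(\mu-\epsilon)$. A kept block has $T(Y_b)\ge-3\tau$, so
$$\Pr(|\hat\eta_b|_1\ge x)\le\Pr\big(|G_b|_1\ge x,\ T(G_b)\ge-3\tau\big)+\pi_d\Pr(|G_b|_1\ge x).$$
By the exponential Markov inequality, the right side is at most
$$e^{d\{\Lambda(\lambda)+3\tau\lambda-\mu+\epsilon\}}+\pi_d\,e^{d\{\Lambda(0)-\mu+\epsilon\}}\le2e^{-d(\kappa+\epsilon)},$$
where we used (7) and $\epsilon<\tau^2/4$. A union bound over the blocks gives $\|V_F\|\le\sqrt d\,(\mu-2\epsilon/3)$ with probability tending to one. Comparison with (8) proves (i). $\square$

**Proof of (ii).**

*Step 1. Define the kernel and the estimator.* Let $d=\lceil\log n\rceil$, and let $D$ be the largest integer with $D^{4D}\le\log n$. We may assume $D\ge2$. Put $d_k=dD^{4(k-1)}$ for $1\le k\le D$.

A node of level $k$ is a sequence $\nu=(v_1,\dots,v_{k-1})$ with $v_i\in\{\pm1\}^{d_i}$. The root, of level one, is the empty sequence. Each node of level $k$ carries a block of size $d_k$. An index $j=(v_1,\dots,v_D)$ determines a path of nodes $\nu_1,\dots,\nu_D$, and we set
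$$h_j(x,x')=\sum_{k=1}^Dv_k\cdot(x_{\nu_k}+x'_{\nu_k})/(2d_k).$$
All variances equal $\sum_k1/d_k\in[1/d,2/d]$. We omit the common normalization to unit variance, which does not affect the ratio $\|V_P\|/w$.

We have $L\asymp d_D$ and $D\asymp\log L/\log\log L$. Choosing $v_k=\operatorname{sign}(G_{\nu_k})$ successively shows that $w\ge\sqrt{2/\pi}\,D$. It therefore suffices to find an estimator with $\|V_P\|\le C$.

Take $s=1$ and $\tau_k=12d_k/D^2$. Call the root active. Call a node of level $k\ge2$ active if $|Y_\nu|^2-d_k>2\tau_k$. Let $k^*$ be the deepest active level on the path of $j$, and define
$$\hat\theta_j=\sqrt{2/n}\,\sum_{k\le k^*}v_k\cdot Y_{\nu_k}/d_k.$$
Then
$$\frac{V_{P,j}}{\sqrt2}=\sum_{k<k^*}\frac{v_k\cdot W_{\nu_k}}{d_k}+\frac{v_{k^*}\cdot W_{\nu_{k^*}}}{d_{k^*}}-\sum_{k>k^*}\frac{v_k\cdot\eta_{\nu_k}}{d_k}.\tag{9}$$

*Step 2. Control the last two terms.* Consider the event that $|W_\nu|^2\le5d_k$ at every node, and that
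$$\big||Y_\nu|^2-d_k-|\eta_\nu|^2\big|\le|\eta_\nu|^2/2+\tau_k\tag{10}$$
at every node of level $k\ge2$.

Suppose first that $W$ is standard Gaussian. Let $k\ge2$ and put $\lambda=2d_{k-1}\le d_k$. By the chi-square bound of [20] and the Gaussian tail bound, outside probability $4e^{-\lambda}$,
$$\big||W_\nu|^2-d_k\big|\le4\sqrt{d_k\lambda},\qquad2|\eta_\nu\cdot W_\nu|\le|\eta_\nu|^2/2+4\lambda .$$
These imply both requirements at $\nu$. There are at most $e^{d_{k-1}}$ nodes of level $k$, and the requirement at the root fails with probability at most $e^{-d}$. So the event has Gaussian probability at least $1-Ce^{-d}$. It is a product event over blocks. Lemma 5.2, with $K=2L$, shows that its probability tends to one uniformly over $\mathcal H$.

On this event, the middle term of (9) is at most $\sqrt5$ in absolute value. By (10), an inactive node has $|\eta_\nu|\le9\sqrt{d_k}/D$, so the last term is at most $9$ in absolute value.

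*Step 3. Control the first term.* By (10), every active node other than the root has $|\eta_\nu|\ge1$. Such nodes form a nonrandom set of size at most $n$.

The first term of (9) depends on $j$ only through the node $\nu_{k^*}$. For a fixed node of level $k$, it equals
$$\frac1{\sqrt2}\Big[\frac1{\sqrt n}\sum_i\{\zeta(X_i)-\mathbb E_P\zeta\}+\zeta(G)\Big],\qquad\zeta(x)=\sum_{l<k}v_l\cdot x_{\nu_l}/d_l .$$
On sign vectors, $|\zeta|\le D$. Also $\mathbb E_F\zeta^2\le2/d$ and $\mathbb E_F\zeta^4\le3(\mathbb E_F\zeta^2)^2$, so Cauchy–Schwarz gives $\mathbb E_P\zeta^2\le6/d$. By Bernstein's inequality and the Gaussian tail bound, for large $n$ each of the two terms in brackets exceeds $6$ in absolute value with probability at most $2e^{-2d}$. A union bound over at most $n\le e^d$ nodes proves (ii). $\square$

It remains to verify the statement about $U$. In both constructions, after normalization, $w\to\infty$, $B\le C\sqrt L\log L$ and $\ell\le CL$. Apply Theorem 3.1(i) with $r=3L^{-4}$, and then Gaussian concentration.

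### 5.3. Proof of results in Sections 3 and 4

Rectangles are preserved by rescaling the coordinates, so we assume $\Gamma_{jj}=1$. We use four published results.

**(a)** [9, Proposition 2.1] Let $\xi_1,\dots,\xi_N$ be independent centered vectors, and let $B_1\ge1$. Suppose that, for all $i,j$ and $k=1,2$,
$$N^{-1}\sum_i\mathbb E\xi_{ij}^2\ge1/2,\qquad N^{-1}\sum_i\mathbb E|\xi_{ij}|^{2+k}\le B_1^k,\qquad\mathbb E\,e^{|\xi_{ij}|/B_1}\le2 .$$
Then $N^{-1/2}\sum_i\xi_i$ is within $C\{B_1^2\log^7(Np)/N\}^{1/6}$ in $\rho$ of the centered Gaussian vector with the same covariance.

**(b)** [10, Proposition 2.1] If $Z'$ is centered Gaussian and its covariance differs from $\Gamma$ by at most $\Delta$ in every entry, then $\rho(Z',Z)\le C\sqrt\Delta\log p$.

**(c)** By Nazarov's inequality [9, Lemma A.1], for every $t>0$,
$$\rho(V,Z)\le\rho(V',Z)+Ct\sqrt{\log p}+\Pr(\|V-V'\|>t).$$

**(d)** [24] For $q\ge2$, martingale differences satisfy $\|\sum_id_i\|_{L^q}^2\le(q-1)\sum_i\|d_i\|_{L^q}^2$.

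Applying (d) twice, a canonical sum $\sum_{i<l\le N}f_{il}$ of functions of pairs of independent variables has $L^q$ norm at most $qN\max_{i,l}\|f_{il}\|_{L^q}$.

Let $f_P(x,y)=h(x,y)-\theta(P)-\{\psi_P(x)+\psi_P(y)\}/2$ be the canonical part of $h$. All coordinates of $\psi_P$ and $f_P$ are bounded by $4B$. By the choice of $\Phi$,
$$\max_{j,k}|\Gamma_{jk}(P)-\Gamma_{jk}|\le12B^2r\qquad\text{for }P\in\mathcal W_r.\tag{11}$$
Throughout we take $q=4\ell$. We may assume that the claimed error bound is smaller than a sufficiently small absolute constant, since otherwise there is nothing to prove.

**Proof of Theorem 3.1(i).** The Hoeffding decomposition is
$$\sqrt n(U-\theta(P))=\frac1{\sqrt n}\sum_i\psi_P(X_i)+\frac2{\sqrt n(n-1)}\sum_{i<l}f_P(X_i,X_l).$$
By (d), Markov's inequality and a union bound, the last term has sup-norm at most $CB\ell/\sqrt n$ outside probability $1/n$. Apply (a) to the first term with $B_1=CB$, and then use (b), (11) and (c). $\square$

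**Proof of Theorem 3.1(ii).**

*Step 1. Construct the prior.* Let $m=\lceil C_1\ell/r^2\rceil$, where $C_1$ is a large absolute constant. Since $\delta$ is small, $m/n$ is small. Draw $x_1,\dots,x_m$ iid from $F$. Let $P$ put Dirichlet$(1,\dots,1)$ weights on these points. Given $P$, draw $x_{m+1},x_{m+2},\dots$ iid from $P$. The observations are $X_i=x_{m+i}$, $i\le n$.

Let $\bar P_N$ be the empirical distribution of $x_1,\dots,x_N$. For $N\ge m$, the conditional law of $x_{N+1}$ given the past is $\bar P_N$, and $\bar P_N\to P$ almost surely [3].

Fix $\phi\in\Phi$ and put $v_N=\int\phi\,d\bar P_N^3$. We have $\bar P_{N+1}=\bar P_N+(\delta_{x_{N+1}}-\bar P_N)/(N+1)$. Consequently $|v_{N+1}-v_N|\le6/(N+1)$. The first-order terms in the expansion of this increment have conditional mean zero, so its conditional mean is at most $20/(N+1)^2$ in absolute value.

Azuma's maximal inequality now controls $\sup_{N\ge m}|v_N-v_m|$. The bounded difference inequality controls $v_m-\int\phi\,dF^3$, whose mean is at most $6/m$ in absolute value. A union bound over $\Phi$ shows that, with probability at least $1-1/n$,
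$$\max_{\phi\in\Phi}\sup_{N\ge m}\Big|v_N-\int\phi\,dF^3\Big|\le C\sqrt{\ell/m}\le r.\tag{12}$$
On this event, $P$ and all $\bar P_N$ with $N\ge m$ belong to $\mathcal W_r$.

Let $\Pi$ be the law of $P$ conditioned on $\mathcal W_r$. Conditioning changes the joint law by at most $1/n$ in total variation. We may therefore work with the unconditioned prior.

*Step 2. Approximate the posterior.* Put $N=m+n$ and $\bar P=\bar P_N$. Condition on $x_1,\dots,x_N$, and suppose $\bar P\in\mathcal W_r$. By Dirichlet conjugacy, $P$ has the law of $S^{-1}\sum_{i\le N}e_i\delta_{x_i}$, where the $e_i$ are iid standard exponentials and $S=\sum_ie_i$.

Put $\xi_i=e_i-1$. Since $\psi_{\bar P}$ is centered and $f_{\bar P}$ is canonical under $\bar P$,
$$\sqrt n\{\theta(P)-\theta(\bar P)\}=\frac NS\,T+\frac{\sqrt n}{S^2}\sum_{i,l\le N}\xi_i\xi_lf_{\bar P}(x_i,x_l),\qquad T=\frac{\sqrt n}N\sum_{i\le N}\xi_i\psi_{\bar P}(x_i).$$
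We have $\|\xi_i\|_{L^q}\le Cq$. By (d), the $L^q$ norms of $S-N$, of each coordinate of $T$, and of each coordinate of the double sum are at most
$$Cq^{3/2}\sqrt N,\qquad CBq^{3/2},\qquad CBq^3N,$$
respectively. The diagonal of the double sum is handled by the triangle inequality. Hence, outside conditional probability $C/n$,
$$\big\|\sqrt n\{\theta(P)-\theta(\bar P)\}-T\big\|\le CB\ell^3/\sqrt n .$$

The covariance of $T$ is $(n/N)\Gamma(\bar P)$. By (11), it differs from $\Gamma$ by at most $12B^2r+m/n$ in every entry. Now (a), (b) and (c) give, for the conditional law,
$$\rho\big(\sqrt n\{\theta(P)-\theta(\bar P)\},Z\big)\le C\Big\{\Big(\frac{B^2\ell^7}n\Big)^{1/6}+\ell\sqrt{B^2r+m/n}\Big\}\le C\delta.\tag{13}$$

*Step 3. Integrate over the data.* For any estimator,
$$V_P=M-\sqrt n\{\theta(P)-\theta(\bar P)\},\qquad M=\sqrt n\{\hat\theta-\theta(\bar P)\}.$$
Given $x_1,\dots,x_N$ and the auxiliary randomization, $M$ and $\hat t$ are fixed, and the posterior is unchanged. Translates and reflections of rectangles are rectangles, and $Z$ is symmetric. Integrating (13) and using (12) therefore gives (2).

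The same argument gives (3), since Anderson's lemma yields $\Pr(|Z_j+z_j|\le t_j\text{ for all }j)\le\gamma(t)$ for all fixed $z$ and $t$. $\square$

**Proof of Corollary 4.1.** We return to the original scale, which is harmless because (b) is invariant under rescaling the coordinates. Let $P\in\mathcal W_r$. Since $n\ge m$, the bounded difference inequality gives $\mathbb P_n\in\mathcal W_{2r}$ outside probability $1/n$.

The multiplier sum has conditional law $N(0,\Gamma(\mathbb P_n))$. By (11) and (b), on the same event,
$$|\Pr(\|Z\|\le x)-(1-\alpha)|\le C\delta\qquad\text{at }x=\hat q_\alpha,$$
for every $\alpha\in(0,1)$. Thus $\hat q_\alpha$ lies between the quantiles of $\|Z\|$ at levels $1-\alpha\pm C\delta$. Theorem 3.1(i) gives the coverage statement.

Let $\pi$ be the $\Pi$-average of $P^n(\max_j\hat t_j\le\hat q_{\alpha'})$. On this event, outside probability $1/n$, we have $1-\gamma(\hat t)\ge\alpha'-C\delta$. By (3) and the assumed coverage,
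$$\alpha\ge\int\mathbb E_P\{1-\gamma(\hat t)\}\,d\Pi(P)-C\delta\ge\pi\alpha'-C'\delta$$
for an absolute constant $C'$. The infimum over $\mathcal W_r$ is at most $\pi$. $\square$
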